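# An Exact Curve and an All-Instanton Test of M-Theory for SU(N) with Two Antisymmetric Hypermultiplets

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Seiberg-Witten (SW) curve of $\mathcal N=2$ SU($N$) gauge theory with two antisymmetric and $N_f\le4$ fundamental hypermultiplets can be written as an infinite series, whose coefficients have poles at the orientifold planes. These poles have remained undetermined beyond leading order. We fix them to all orders, for generic masses, and sum the series. The exact curve is a polynomial in the Hirota derivative, acting on a product of two Painlevé tau functions. We then derive the same curve from the ADHM instanton sum, using the standard rules of instanton counting. The M-theory and microscopic prepotentials therefore agree at every instanton number. The two-instanton term is given explicitly.

## 1. Objectives

Our aim is to extend to all instanton orders a test of M-theory put forward by Ennes, Naculich, Rhedin and Schnitzer [1]. The test compares the prepotential of an M5-brane curve with that of the microscopic Lagrangian. We treat the case left least complete in [1], namely SU($N$) with two antisymmetric hypermultiplets. For this theory, refs. [1,2] inferred the one-instanton prepotential from a pattern and found the leading coefficients of a curve of infinite order. They pointed out that subleading terms are needed near the orientifolds, but could not determine them.

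Much has been learned since. Nekrasov reduced the microscopic problem to contour integrals [3]. For a *single* tensor, Mariño and Wyllard checked the cubic curves of [4] through two instantons [5], and Shadchin obtained them from a saddle point [6]. For *two* tensors, Argyres, Maimon and Pelland found M5-brane curves of finite genus, and left their multi-instanton predictions as an open problem [7]. The closest work is that of Cai, Chen and Zhang [8], who derive the form of the infinite series from the limit-shape equations. Their curve is determined once the principal parts of its coefficients are supplied. For two tensors they leave these as input, and compare with [2] at leading order.

The principal parts already contribute at one instanton, so there is no precise test without them. We show the following.

1) The M-theory geometry of the O6$^-$ planes fixes every principal part.

2) The resulting curve is
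$$\Pi(D)\,\tau_+\!\cdot\tau_-=0 .\tag{1.1}$$
Here $\Pi$ is a polynomial of degree $N$ that carries the moduli, $D$ is a Hirota derivative, and $\tau_\pm$ are Painlevé tau functions independent of $N$.

3) The microscopic instanton sum produces this curve, and its free energy is the SW prepotential of (1.1).

All statements hold order by order in the instanton expansion. Items 1) and 2) are proved algebraically. Item 3) is derived from three standard properties of instanton counting, which are stated in Sec. 6 and are not reproved here.

## 2. Topics considered

1) The curve of infinite order (Sec. 3).

2) The M-theory side:

 a) the condition imposed by the orientifolds (Sec. 4);

 b) its solution in closed form (Sec. 5).

3) The microscopic side:

 a) the instanton sum (Sec. 6);

 b) derivation of the orientifold condition (Sec. 7).

4) The prepotential, with checks (Sec. 8), and open problems (Sec. 9).

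## 3. The Curve of Infinite Order

Let the antisymmetric hypermultiplets have masses $2m_1,2m_2$, and the fundamentals masses $M_f$. A common shift of $x$ and the order parameters $a_i$, compensated in the $M_f$, makes $m_2=-m_1=\delta/2$. The original $m_1+m_2$ is then recorded in $\sum a_i$. We take $\delta\neq0$ and all parameters generic. Define
$$P(x)=\prod_{i=1}^N(x-a_i),\qquad j(x)=\prod_{f=1}^{N_f}(x+M_f),\qquad g(x)=\frac{q\,j(x)}{(x^2-\delta^2/4)^2},\tag{3.1}$$
where $q$ is the instanton counting parameter.

The orientifolds act by $r_\pm(x)=-x\mp\delta$, with fixed points $o_\pm=\mp\delta/2$. The images of $x$ are
$$x_n=(-1)^n(x+n\delta),\qquad x_{\pm1}=r_\pm(x).\tag{3.2}$$
For the functions $P,g,T,Y$, a subscript $n$ means evaluation at $x_n$. The images of $o_\pm$ fill the set $\delta(\mathbb Z+\frac12)$.

The reflection symmetries require the curve to have the form [2,8]
$$\Phi(t,x)\equiv\sum_{n\in\mathbb Z}t^n\,C_n\,T_n=0,\qquad C_0=C_1=1,\qquad C_{n+1}C_{n-1}=g_nC_n^2 .\tag{3.3}$$
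Note that $C_n\propto q^{n(n-1)/2}$. The single unknown is $T(x)=P(x)+O(q)$. Putting $T=P$ gives the curve of [1], after a rescaling of $t$. We call a series $T$ *admissible* if each of its coefficients is rational in $x$, is $O(x^N)$ at infinity, and has poles only on $\delta(\mathbb Z+\frac12)$.

The sheets are displayed by the factorization [8,9]
$$\Phi=Y_0\prod_{h>0}(1+t\,y_h)\prod_{h<0}\Big(1+\frac1{t\,y_h}\Big),\qquad y_{n+1/2}=\frac{C_{n+1}Y_{n+1}}{C_nY_n},\tag{3.4}$$
with $h\in\mathbb Z+\frac12$. Expanding the product gives a sum over partitions,
$$T_n=Y_n\sum_\lambda\prod_{\square\in\lambda}V_{n+c(\square)},\qquad V_n=\frac{y_{n+1/2}}{y_{n-1/2}}=g_n\frac{Y_{n+1}Y_{n-1}}{Y_n^2},\tag{3.5}$$
where $c(\square)$ is the content of the box. Since $T_n=Y_n+O(q)$, the $T_n$ and the $Y_n$ determine each other order by order. Explicitly,
$$\log Y=[t^0]\,\log\Phi ,\tag{3.6}$$
where $\log\Phi$ is expanded about $\log T$. The SW differential is $x\,dt/t$.

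## 4. M-theory and the Orientifold Planes

Work near $o_+$, with $\xi=x+\delta/2$. Under $\xi\to-\xi$ we have $x_n\to x_{1-n}$ and $C_n\to C_{1-n}$, so that
$$\Phi(1/t,-\xi)=t^{-1}\Phi(t,\xi).\tag{4.1}$$

An O6$^-$ plane lifts to the Atiyah-Hitchin space [4,10]. To describe it, let
$$w=\frac{1+t}{\xi},\qquad R=\mathbb C[[\xi]]\,[t,t^{-1},w].\tag{4.2}$$
The functions $X_1=\xi^2$, $X_2=w^2/t$ and $X_3=w(t-1)/t$ are invariant under $(t,\xi)\to(1/t,-\xi)$. They satisfy the Atiyah-Hitchin equation $X_3^2=X_2(X_1X_2-4)$, and $R$ is the ring of functions on the double cover. The M5-brane must be a curve in this space. Hence the *orientifold condition* is
$$\Phi\in R[[q]],\tag{4.3}$$
together with the same condition at $o_-$, obtained by $\delta\to-\delta$. The ring $R$ is preserved by $t\to\gamma(\xi)\,t$ whenever $\gamma$ is regular and $\gamma(0)=1$.

We now turn (4.3) into a recursion. Modulo $\xi R$ we have $t=-1$ and the involution acts trivially, so (4.1) implies $\Phi\in\xi R[[q]]$. Substitute $t=-e^{u\xi}$, which makes $w$ regular, and take the coefficient of $u^p$. This gives
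$$\sum_n(-1)^n\,n^p\,C_nT_n=O(\xi^{1-p}),\qquad p\ge0.\tag{4.4}$$
For $r\ge1$, $C_r$ has a pole of order exactly $2r-2$ at $\xi=0$. Therefore
$$\Omega_r\equiv\sum_n(-1)^{n-r}\binom{n+r-1}{2r-1}\frac{C_n}{C_r}\,T_n\quad\text{is regular at }\xi=0 .\tag{4.5}$$

The binomial is a polynomial in $n$ of degree $2r-1$. It vanishes for $|n|<r$ and equals 1 at $n=r$. All other terms carry positive powers of $q$, so $\Omega_r=T_r+O(q)$. Thus (4.5) gives the principal part of $T$ at the point $(-1)^r(r-\frac12)\delta$ in terms of lower orders. The two orientifolds together reach each point of $\delta(\mathbb Z+\frac12)$ once. We conclude:

*An admissible $T$ that obeys (4.5) at both orientifolds is uniquely determined by its polynomial part.*

For example, $r=1$ shows that $T-2g_0T_{-1}-g_1T_2$ is regular at $o_+$ through order $q^2$. When the other tensor is decoupled, this is the principal part $q\,(3j/\xi^2+j'/\xi)$ of the cubic curve of [4,8], with $j$ and $j'$ evaluated at $o_+$.

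## 5. Summing the Series

### (a) The tau functions

Put $\hbar=2\delta$ and $j_\pm(b)=j(b\mp\delta/2)$. Let
$$Z^\pm(b;z)=1+z\,\frac{j_\pm(b)+j_\pm(-b)}{4\hbar^2b^2}+\cdots\tag{5.1}$$
be the U(2) instanton sum [3,11] with Coulomb parameters $\pm b$, flavor polynomial $j_\pm$, and $\epsilon_1=-\epsilon_2=\hbar$. Its general term is recalled in (c). It is even in $b$, with poles in $b$ only at $2b\in\hbar\mathbb Z$.

It is known that $\hbar^2\log Z^\pm$ is regular at $\hbar=0$ [11]. Its $z^k$ coefficient is polynomial in the masses and homogeneous of degree $2-k(4-N_f)$. Being even in $b$, it is bounded at large $b$ if $N_f\le3$. If $N_f=4$, then $\hbar^2\log Z^\pm=\chi(z)\,b^2+O(1)$, with $\chi=z/2+\cdots$ independent of the masses. Set $\chi=0$ for $N_f\le3$, and define
$$16\,q=z\,e^{\chi(z)},\qquad H^\pm(b)=e^{-\chi b^2/\hbar^2}Z^\pm(b;z)=\sum_{k\ge0}q^kH^\pm_k(b).\tag{5.2}$$
Every $H_k^\pm$ is then bounded at infinity. For $N_f=4$ this is Zamolodchikov's elliptic form of the conformal block [12].

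With $b^\pm_l=x\pm\delta/2+l\hbar$, define
$$\tau_\pm=\sum_{l\in\mathbb Z}t^l\,c_l^\pm\,H^\pm(b_l^\pm),\qquad \frac{c^\pm_{l+1}c^\pm_{l-1}}{(c^\pm_l)^2}=\frac{q^2j_\pm(b)j_\pm(-b)}{b^4(b^2-\delta^2)^2}\bigg|_{b=b_l^\pm},\tag{5.3}$$
where $c_0^+=c_0^-=c_1^-=1$ and $c_1^+=g_1$. The right side of the recursion equals $g_{2l}\,g_{2l\pm1}$. Hence $c_l^+\propto q^{l^2}$ and $c_l^-\propto q^{l(l-1)}$.

Up to normalization and a rescaling of $t$, these are the Gamayun-Iorgov-Lisovyy series [13]. They are the tau functions of Painlevé VI, V, III$_1$, III$_2$, III$_3$ for $N_f=4,3,2,1,0$, with time $z$ and monodromy coordinates $(x,t)$. We will not need the differential equations.

Give the term $(l,k)$ of $\tau_\pm$ the weight $E_\pm=(b_l^\pm)^2/\hbar^2+k$. Let $D$ multiply a product of two terms by $\hbar(E_+-E_-)$. Once the classical powers of $q$ are restored, $D$ is $\hbar$ times the Hirota derivative in $\log q$. For a polynomial $\Pi$ of degree at most $N$, consider
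$$\Phi=\Pi(D)\,\tau_+\!\cdot\tau_- .\tag{5.4}$$
Its $t^0$ coefficient is
$$T(x)=\sum_{l\in\mathbb Z}\sum_{k,k'\ge0}\kappa_l\,q^{k+k'}H^+_k\big(x+\tfrac\delta2-2l\delta\big)\,H^-_{k'}\big(x-\tfrac\delta2+2l\delta\big)\,\Pi\big((1-4l)x+2\delta(k-k')\big).\tag{5.5}$$
Here $\kappa_l=c^+_{-l}c^-_l$ is a product of $l(2l-1)$ factors $g_n$. It satisfies $\kappa_0=1$, $\kappa_1=g_0$ and $\kappa_{l+1}\kappa_{l-1}/\kappa_l^2=g_{2l}g_{-2l}g_{2l-1}g_{1-2l}$.

### (b) Symmetry and growth

We first check that (5.4) has the form (3.3). The reflection $r_+$ sends $b^+_l\to-b^+_{-l}$ and $b^-_l\to-b^-_{1-l}$, and relabels the $c^\pm_l$ in the same way. The translation $x\to x+2\delta$ sends $b_l^\pm\to b^\pm_{l+1}$, with
$$c^\pm_l(x+2\delta)=\frac{c^\pm_{l+1}}{c^\pm_1\,(g_1g_2)^l},\qquad C_n(x+2\delta)=\frac{C_{n+2}}{g_1\,(g_1g_2)^n}.\tag{5.6}$$
So if the $t^n$ coefficient of (5.4) is called $C_nT_n$, then $T_{1-n}(x)=T_n(r_+x)$ and $T_{n+2}(x)=T_n(x+2\delta)$. These relations say that $T_n=T(x_n)$.

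The functions $\kappa_l$ and $H^\pm_k$ in (5.5) are bounded at infinity, and their poles lie on $\delta(\mathbb Z+\frac12)$. Thus $T$ is admissible. It is also invariant under $\delta\to-\delta$, so the orientifold condition need only be checked at $o_+$.

### (c) The orientifold condition

Set $\hbar=1$ in this subsection. We use the particle form of the instanton sum [11]. Place $\nu$ particles on two ladders of sites
$$u=e+i+\xi\quad\text{and}\quad u=e+i-\xi,\qquad i=0,1,2,\dots,\qquad e=\tfrac12(1-\nu).$$
Take $\nu=2n_0$ for $\tau_+$ and $\nu=2n_0+1$ for $\tau_-$, with $n_0$ large. A configuration has the weight
$$\mathcal W=\prod_{\rm pairs}(u-u')^2\prod_{\rm particles}z^i\,\omega(u),\qquad \omega(u)=\frac{J(u)}{\Gamma(u-e-\xi+1)^2\,\Gamma(u-e+\xi+1)^2},\tag{5.7}$$
where $J$ is the product of gamma functions with $J(u+1)=j_\pm(u+\frac12)J(u)$.

Let $\mathcal W_l$ be the weight of the ground state with $n_0+l$ particles on the first ladder. Its two top particles sit at $u_1=b-\frac12$ and $u_2=-b-\frac12$, with $b=b_l^\pm$. Its excitations are labelled by pairs of partitions, and $\mathcal W/\mathcal W_l$ is the corresponding term of $Z^\pm(b;z)$.

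To compare the ground states, remove the two top particles and let $m(u)$ be the weight for adding one particle at $u$. The products over the ladders telescope:
$$\frac{m(u+1)}{m(u)}=\frac{z\,j_\pm(u+\frac12)}{(u-u_1+1)^2(u-u_2+1)^2}.\tag{5.8}$$
Up to a common factor,
$$\mathcal W_l=4b^2\,m(u_1)m(u_2),\qquad \mathcal W_{l+1}=m(u_1)m(u_1+1),\qquad \mathcal W_{l-1}=m(u_2)m(u_2+1).$$
It follows that
$$\frac{\mathcal W_{l+1}\mathcal W_{l-1}}{\mathcal W_l^2}=\frac{z^2j_\pm(b)j_\pm(-b)}{(2b)^4(4b^2-1)^2},\tag{5.9}$$
which is the recursion (5.3) at $q=z/16$.

Hence $\mathcal W_l/\mathcal W_0=\gamma(\xi)^l\,c^\pm_l|_{q=z/16}$ for some $\gamma$. As $\xi\to0$, the ratio $\mathcal W_1/\mathcal W_0$ behaves as $zj_+(0)/4\xi^2$ for $\tau_+$ and tends to 1 for $\tau_-$. The same is true of $c_1^\pm$, so $\gamma(0)=1$.

Now sum over all configurations, with a factor $t$ for each particle on the first ladder. By the Cauchy-Binet formula the sum is
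$$\det_{0\le\alpha,\beta<\nu}\ \sum_{i\ge0}z^i\Big[\,t\;\omega(u)u^{\alpha+\beta}\big|_{u=e+i+\xi}+\omega(u)u^{\alpha+\beta}\big|_{u=e+i-\xi}\Big].\tag{5.10}$$
The two terms in the bracket differ only by the factor $t$ and by $O(\xi)$. Since $1+t=\xi w$, every entry lies in $\xi R[[z]]$, and the determinant lies in $\xi^\nu R[[z]]$. The weight $\mathcal W_0$ vanishes exactly as $\xi^{2n_0}$, because it contains $n_0$ colliding pairs. Dividing by it and removing $\gamma$, we find
$$\sum_lt^l\,c^\pm_l|_{q=z/16}\;Z^\pm(b^\pm_l;z)\ \in\ R[[z]].\tag{5.11}$$
Each order in $z$ is reached at a finite $n_0$.

Finally,
$$(b_l^+)^2=l^2+2l\xi+\xi^2,\qquad (b_l^-)^2=l(l-1)+2l\xi+(\xi-\tfrac12)^2 .$$
Multiplying the $l$-th term by $e^{y(b_l^\pm)^2}$ therefore rescales $q$ inside $c_l^\pm$, sends $t\to e^{2y\xi}t$, and supplies a regular overall factor. With $y=-\chi$ this converts (5.11) into $\tau_\pm\in R[[q]]$.

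For the same reason, inserting $e^{yE_\pm}$ amounts to $q\to e^yq$ and $t\to e^{2y\xi}t$, up to a regular factor. Since $R$ is a ring, $e^{yD}\tau_+\cdot\tau_-$ lies in $R[[q,y]]$. Expanding in $y$ shows that (5.4) obeys (4.3).

### (d) The exact curve

In (5.5) we have $T=\Pi+O(q)$, so $\Pi$ can be adjusted to give $T$ any polynomial part of degree at most $N$. Together with the uniqueness found in Sec. 4, this proves the first result:

*The admissible curves that obey the orientifold condition are exactly the curves $\Pi(D)\,\tau_+\!\cdot\tau_-=0$, with $\Pi$ a polynomial of degree at most $N$ over $\mathbb C[[q]]$. All of their subleading terms are given by (5.5).*

For $N_f\le3$ the expansion begins
$$T=\Pi(x)+g(x)\,\Pi(-3x)+\frac q{\delta^2}\sum_\pm\frac{j(x)+j(r_\pm x)}{(x-o_\pm)^2}\,\Pi(x\pm2\delta)+O(q^2).\tag{5.12}$$

Eq. (5.4) is the orientifold counterpart of the D'Hoker-Phong curve for adjoint matter, in which a differential operator acts on a theta function [14]. Hirota derivatives of such pairs of tau functions are familiar from the $\mathbb C^2/\mathbb Z_2$ blowup relations [15].

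Subleading terms with finitely many poles at order $q$ were rejected in [2] because they are singular as $\delta\to0$. The singularity is removable. If $\hbar^2\log H^\pm\to f(b)$, then
$$\log H^\pm(b_l^\pm)=l\,f'(x)/\hbar+(\text{terms independent of }l)+O(1).$$
The singular terms are absorbed by rescaling $t$ and $\Phi$. What remains are theta series whose modulus is corrected by $f''(x)$, that is, by the instantons of the SU(2) theory, as in Sen's resolution of the orientifold [16].

## 6. The Microscopic Theory

Let $\epsilon_\pm=\frac12(\epsilon_1\pm\epsilon_2)$. The ADHM instanton sum is [3,5,6]
$$\mathcal Z=\sum_k\frac1{k!}\oint\prod_{I=1}^k\frac{d\phi_I}{2\pi i}\,\frac{-2\epsilon_+}{\epsilon_1\epsilon_2}\,U(\phi_I)\prod_{I<J}\Delta(\phi_I-\phi_J)\prod_\pm K(\phi_I+\phi_J\pm\delta),\tag{6.1}$$
where
$$\Delta(x)=\frac{x^2(x^2-4\epsilon_+^2)}{(x^2-\epsilon_1^2)(x^2-\epsilon_2^2)},\qquad K(x)=\frac{x^2-\epsilon_-^2}{x^2-\epsilon_+^2}=1+\frac{\epsilon_1\epsilon_2}{x^2-\epsilon_+^2},$$
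$$U(\phi)=\frac{q\,j(\phi)\,P(r_+\phi)\,P(r_-\phi)}{P(\phi+\epsilon_+)P(\phi-\epsilon_+)\prod_\pm\big[(\phi-o_\pm)^2-\epsilon_+^2/4\big]} .$$
The chiral operators are generated by $\widehat Y(x)=P(x)\prod_IK(x-\phi_I)$. We use the following standard properties.

*(i) Residues.* The integral is a Jeffrey-Kirwan residue [17]. For $k=1$ it encloses $\phi=a_i+\epsilon_+$ and $\phi=o_\pm-\epsilon_+/2$. In general each $\phi_I$ lies within $O(\epsilon)$ of an image of some $a_i$ or $o_\pm$. Singular factors link only instantons on the same orbit of images, so the residue is a product of local residues, one for each orbit.

*(ii) Factorization.* The limit $F_{\rm inst}=-\lim\epsilon_1\epsilon_2\log\mathcal Z$ exists, also in the presence of chiral sources [3,11]. This limit defines the microscopic prepotential. Chiral correlators factorize in it.

*(iii) Flat directions.* The partition function, with or without a probe brane, has poles only where a flat direction opens up [18]. That is, a pole requires a gauge-invariant function, nonzero on the ADHM vacuum variety, whose weight vanishes there.

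We will not need to list the poles in (i). From now on $Y=\lim\langle\widehat Y\rangle$. We draw four consequences.

**A. No residues.** The expansion of $\log K(x-\phi)$ about any point close to $\phi$ starts with a double pole. Hence $\log(Y/P)$ is a rational function at each order in $q$, with no residues, and it is $O(x^{-2})$ at infinity.

**B. Locality.** At separations large compared with $\epsilon$, we have $\Delta=K^{-2}$ to first order in $\epsilon_1\epsilon_2$. The distant instantons therefore simply replace $P$ in $U$ by a function $Q$. Near a given point, $Q$ is $\widehat Y$ with the instantons at that point left out. By (ii), $Q$ may be replaced by its limit. Near $\xi=0$ we thus have
$$Y_n=Q_n\,e^{L_n},\qquad Q_n=P_n+O(q),\qquad Q_{1-n}(\xi)=Q_n(-\xi),\tag{6.2}$$
with $Q_n$ regular and $L_n$ a principal part. The $L_n$ are computed by the local residue on the orbit of $o_+$. At each order they are polynomials in finitely many Laurent coefficients of the potentials $g_nQ_{n+1}Q_{n-1}/Q_n^2$. These polynomials do not depend on $N$ or on the $a_i$.

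**C. The probe.** A brane transverse to spacetime, placed at $x$, inserts $\widehat Y(x)$ in (6.1), with the poles at $\phi=x-\epsilon_+$ now included [18]. This creates a new orbit of instantons at the points $x_n$. Its local residue is that of the $A_\infty$ quiver with one framing and with potentials $V_n$.

By dimensional analysis, a term with $p$ derivatives of the potentials carries a factor $\epsilon^p$. In the limit we may therefore treat the $V_n$ as constants. The integrand then has no residue at infinity, so the result is independent of the Jeffrey-Kirwan chamber. It is the fundamental character of [9,18], which is the sum over partitions in (3.5). Thus the normalized probe partition function tends to the function $T$ that (3.5) associates with $Y$.

**D. Poles of $T$.** On the covering space the ADHM fields are those of crossed instantons. They are $B_{1,2}$ along spacetime, $B_{3,4}$ from the tensors, $I,J$ for the colors, and $I',J'$ for the probe. The vacuum equations imply [18]
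$$[B_{1,2},B_{3,4}]=0,\qquad B_{3,4}I=JB_{3,4}=0,\qquad B_{1,2}I'=J'B_{1,2}=0,\qquad JI'=J'I=0.\tag{6.3}$$

In any word that ends on $I$ or $J$, a letter $B_{3,4}$ can be commuted to that end, where it gives zero. A word joining a color to the probe vanishes in the same way. The only invariants with a color index are therefore $J\,(\text{word in }B_{1,2})\,I$. Since $B_{1,2}$ do not exchange a brane with its mirror, their weights are $a_i-a_j+O(\epsilon)$.

The only invariants that depend on $x$ join the probe to its mirror. Their weights lie in $2x+\delta(2\mathbb Z+1)+O(\epsilon)$. By (iii), the poles of $T$ in $x$ and $a$ lie only at
$$x\in\delta(\mathbb Z+\tfrac12)\qquad\text{and}\qquad a_i=a_j .\tag{6.4}$$
The $V_n$ are bounded at infinity for $N_f\le4$, so $T$ is admissible.

Admissibility is what the limit-shape equations provide [8]. The further information in (6.4) is that $T$ has no pole when an $a_i$ meets an orientifold. The cancellation of such poles was used in [1] to fix one coefficient at one instanton. We now show that it determines the principal parts at every order.

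## 7. The Orientifold Condition from Instantons

### (a) A local comparison curve

Let $A_n(\xi)$ be regular and nonvanishing at $\xi=0$, with $A_{1-n}(\xi)=A_n(-\xi)$. For $k\ge1$ put
$$\zeta_k(\xi)=\frac{C_{k+1}A_{k+1}}{C_kA_k},\qquad \bar\zeta_k(\xi)=\zeta_k(-\xi).$$
Then $\zeta_k=q^k\eta_k(\xi)/\xi^2$ with $\eta_k$ regular. Define
$$\widetilde\Phi=(A_0+tA_1)\prod_{k\ge1}\Big[1+(1+t)\,\zeta_k+(1+t^{-1})\,\bar\zeta_k\Big]\equiv\sum_nt^nC_n\widetilde T_n .\tag{7.1}$$
This function satisfies (4.1). The $k$-th bracket equals
$$1+q^k\,\frac wt\Big(w\,\eta_k(\xi)+\frac{\eta_k(-\xi)-\eta_k(\xi)}{\xi}\Big),$$
which lies in $R[[q]]$. So $\widetilde\Phi$ obeys (4.3), and hence (4.5). Moreover $\widetilde T_n=A_n+O(q)$, so the regular parts of the $\widetilde T_n$, $n\ge1$, can be prescribed at will by adjusting the $A_n$.

The $k$-th bracket factorizes as $f_k\,(1+t\zeta_k/f_k)(1+\bar\zeta_k/tf_k)$, where $f_k=1+O(q^k)$ solves
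$$f_k+\zeta_k\bar\zeta_k/f_k=1+\zeta_k+\bar\zeta_k .\tag{7.2}$$
Comparison with (3.4) gives
$$\widetilde Y_r=A_r\prod_{k\ge r}f_k,\qquad r\ge1.\tag{7.3}$$
By (7.2), each $f_k$ is even in $\xi$. Therefore $\log\widetilde Y_r$ has no residue at $\xi=0$. For a single tensor, this evenness was noticed in [8].

### (b) The induction

Insert (6.2) in (3.5), and the result in $\Omega_r$. At each order in $q$, the principal part of $\Omega_r$ becomes a polynomial in the Taylor coefficients of the $Q_n$ and in the $1/Q_n(0)$, for $n\ge1$. This polynomial is independent of $N$. It has two scaling properties, because each of the following transformations leaves all the potentials fixed:

1) Under $Q_n\to s\,Q_n$, we have $\Omega_r\to s\,\Omega_r$.

2) Under $Q_n\to s^{n(n-1)/2}Q_n$ and $q\to q/s$, we have $\Omega_r\to s^{r(r-1)/2}\,\Omega_r$.

Suppose these principal parts do not all vanish identically. Let $q^d$ be the lowest order at which one of them is nonzero, and let $\pi_r[Q]$ be the coefficient of $q^d$. Clearly $d\ge1$. Since $Q=P+O(q)$, the principal part of $\Omega_r$ in the gauge theory is $q^d\pi_r[P]+O(q^{d+1})$.

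Take $N$ large. The finitely many Taylor coefficients of $P$ that occur are taken at distinct points, and so are independent functions of the $a_i$. By (6.4), $\pi_r[P]$ has no pole at $P_n(0)=0$. Hence no $1/Q_n(0)$ appears in $\pi_r$.

Property 1) now says that $\pi_r$ is *linear* in the $Q_n$. Property 2) says that it can involve only a $Q_n$ with
$$\tfrac12n(n-1)=d+\tfrac12r(r-1).\tag{7.4}$$
In particular, $\pi_r$ does not depend on $Q_r$.

Choose the comparison curve so that $\widetilde T_n$ and $T_n$ have the same regular parts. Since $\Omega_r=T_r+O(q)$, induction on the order gives $T_r-\widetilde T_r=q^d\pi_r[P]+O(q^{d+1})$. Then (3.5) gives
$$\log Y_r-\log\widetilde Y_r=q^d\,\frac{\pi_r[P]}{P_r}+O(q^{d+1}).\tag{7.5}$$
The left side has no residue at $\xi=0$, by A and by (7.3). So
$$\operatorname*{Res}_{\xi=0}\ \frac{\pi_r[P]}{P_r}=0 .\tag{7.6}$$

The Taylor coefficients of $1/P_r$ can be varied freely while $\pi_r[P]$ is held fixed. A principal part whose product with every regular function has zero residue must vanish. Thus $\pi_r=0$ for every $r$, which contradicts the choice of $d$.

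The polynomials in question do not depend on $N$, so (4.5) holds for all $N$. The same argument applies at $o_-$. By Secs. 4 and 5 we reach the second result:

*The function $T$ computed from the instanton sum is given by (5.5). The microscopic curve is the M-theory curve (1.1), including all subleading terms.*

## 8. The Prepotential

### (a) The periods

The sheets $t=-1/y_{\pm1/2}$ are joined by a cut near each $a_i$. On the sheet $t=-Y_0/Y_1$, consequence A gives
$$\frac1{2\pi i}\oint_{a_i}x\,\frac{dt}t=a_i .\tag{8.1}$$
So the $a_i$ of (6.1) are the electric periods. Eqs. (8.1) fix the $N$ roots of $\Pi$ order by order.

For the magnetic periods we adapt the argument of [9,11]. Write
$$\log\frac YP=\int\frac{\rho(\phi)\,d\phi}{(x-\phi)^2},\qquad \rho=\lim\Big\langle\epsilon_1\epsilon_2\sum_I\delta_{\phi_I}\Big\rangle .$$
By (3.6), $\rho$ is supported at the $a_i$ and on $\delta(\mathbb Z+\frac12)$. Split $\rho=\rho_i+\hat\rho$, where $\rho_i$ is the part at $a_i$. With $\sigma=\delta_{a_i}-\rho_i''$, we have
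$$\log V_0=W(x)-2\int\sigma(y)\log(x-y)\,dy ,\tag{8.2}$$
where $W$ is regular at $a_i$.

Let $\Psi$ be a primitive of $\log V_0$. Integration by parts shows that the period of the cycle joining cuts $j$ and $i$ is $\Psi_i-\Psi_j$, where $\Psi_i$ is the value at a branch point of cut $i$. The two boundary values of $V_0$ on the cut are reciprocal, so the principal value of $\Psi$ is constant along it. Average this constant against $\sigma$. The kernel $(x-y)(\log|x-y|-1)$ is odd and drops out, leaving $\Psi_i=\int^{a_i}W-\int\rho_iW'$. Inserting the definition of $W$, we obtain
$$\Psi_i=\frac{\partial F_{\rm pert}}{\partial a_i}+2\int\frac{\hat\rho(\phi)\,d\phi}{a_i-\phi}+\sum_\pm\int\frac{\rho(\phi)\,d\phi}{r_\pm(a_i)-\phi}-\int\rho_iW' .\tag{8.3}$$
The first term comes from setting $Y=P$ in $W$. It is the classical and one-loop result of [2], up to linear terms that shift the classical coupling.

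Now differentiate (6.1) with respect to $a_i$, moving the instantons on the orbit of $a_i$ along with it. The singular factors do not change. The explicit dependence of the other factors on $a_i$ gives the second and third terms of (8.3). The motion of the instantons gives the last term. Therefore
$$\oint_{j\to i}x\,\frac{dt}t=\Big(\frac\partial{\partial a_i}-\frac\partial{\partial a_j}\Big)\big(F_{\rm pert}+F_{\rm inst}\big).\tag{8.4}$$

*The SW prepotential of the M-theory curve equals the microscopic prepotential at every instanton order, up to terms independent of the Coulomb moduli.*

In the normalization of [1], $F=2\pi i\mathcal F$. No magnetic period is needed to compute it, since $q\,\partial_qF_{\rm inst}=-\int\rho$ is a relation of Matone's type [19]:
$$q\,\frac{\partial F_{\rm inst}}{\partial q}=-\,[x^{-2}]\,[t^0]\,\log\frac{\Pi(D)\,\tau_+\!\cdot\tau_-}{P(x)} .\tag{8.5}$$
Here the coefficient in $x$ is taken at infinity.

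The integrand for a symmetric hypermultiplet is that of an antisymmetric one with four fundamentals placed within $O(\epsilon)$ of its orientifold [6]. Both sides of (8.5) are polynomial in the $M_f$ at each order. Setting $j=(x-o_+)^4$ therefore gives the same results for SU($N$) with one symmetric and one antisymmetric hypermultiplet, whose leading curve was found in [20].

### (b) One and two instantons

Let $S=gP_1P_{-1}/qP^2$, which is one quarter of the function $S$ of [1]. For $p\in\{a_i,o_+,o_-\}$ put $S_p(x)=(x-p)^2S(x)$, and define
$$\mu_{a_i}=S_{a_i}(a_i),\qquad \mu_{o_\pm}=-2S_{o_\pm}(o_\pm).$$
Write $F_{\rm inst}=qF_1+q^2F_2+\cdots$. To first order, (3.5) and (7.3) give $\log(Y/P)=-q\sum_p\mu_p/(x-p)^2$. Hence $F_1=\sum_p\mu_p$, which is the formula predicted in [1].

At second order there are three sources.

1) The self-interaction at $a_i$ is the hyperelliptic term of [21].

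2) The self-interaction at an orientifold follows from (7.3), with
$$\log f_1=\zeta_1+\bar\zeta_1-\tfrac12(\zeta_1+\bar\zeta_1)^2-\zeta_1\bar\zeta_1+\cdots,\qquad \log f_2=\zeta_2+\bar\zeta_2+\cdots .$$
Here $A_n$ is re-expressed through $Q_n$ by splitting off the regular part of $\log f_1$.

3) The $O(q)$ term of $Q$ shifts each $\mu_p$.

The sum of these is
$$\begin{aligned}F_2={}&\frac14\sum_iS_{a_i}S_{a_i}''+\sum_\pm\Big[\tfrac12\big(S_{o_\pm}S_{o_\pm}''-S_{o_\pm}'^{\,2}\big)+\mu_{o_\pm}S\big(\pm\tfrac32\delta\big)\Big]\\&+\sum_{p\ne p'}\frac{\mu_p\mu_{p'}}{(p-p')^2}-\frac12\sum_\pm{\sum_{p,p'}}'\frac{\mu_p\mu_{p'}}{(p+p'\pm\delta)^2}.\end{aligned}\tag{8.6}$$
Each $S_p$ and its derivatives are evaluated at $p$. The sums run over ordered pairs, and the prime omits the term with vanishing denominator.

As a check, take $N=2$, $N_f=0$ and $a_1=-a_2=a$. The tensors are then singlets, so we should recover the pure SU(2) result $\Lambda^4/2a^2+5\Lambda^8/64a^6$. We find $F_1=8/a^2-4/\delta^2$, which agrees up to a constant, with $\Lambda^4=16q$. At $a=\delta=2$ the four sums in (8.6) are
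$$\frac{11260}{25920}+\frac{869}{25920}-\frac{22640}{25920}+\frac{18611}{25920}=\frac5{16},$$
which is the required value $20/a^6$.

## 9. Concluding Remarks

The subleading terms sought in [1] are the instantons of an auxiliary SU(2) theory, whose $\Omega$-background is the difference of the two tensor masses. With them included, M-theory passes the test at every order. Several problems remain.

1) Give mathematical proofs of properties (i)–(iii) for the integral (6.1). The results of Secs. 4 and 5 do not depend on them.

2) Continue (1.1) beyond the instanton expansion, using the known analytic properties of Painlevé tau functions.

3) Compare (1.1) with the finite-genus curves of [7]. Dividing by $\tau_+\tau_-$ gives a polynomial in the Painlevé Hamiltonians and their derivatives. This suggests that the two descriptions are related by the Riemann-Hilbert map, but we have not shown it.

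4) Extend the closed form to the quivers of [8], and to nonzero $\epsilon_1,\epsilon_2$.
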